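\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sss}{\mathrm{ss}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Elliptic curves with entangled group orders at two odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over a number field and let $p$ and $q$ be distinct primes. It can happen that almost every reduction of $E$ has order divisible by $p$ or by $q$, although neither prime divides almost all of these orders. Campagna, Jones, Pappalardi and Stevenhagen classified the Galois images responsible for this when one of the primes is $2$. We complete the classification by treating all pairs of odd primes. There are four families, and in each of them the entanglement of the two division fields is abelian of degree at most $9$. As an application, we show that over a fixed number field all but finitely many of the $j$-invariants that occur come from $X_0(15)$. We also show that, for three primes, such an obstruction can require a non-abelian entanglement.
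\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$. For a prime $v$ of good reduction, write $n_v$ for the number of points of $E$ over the residue field at $v$. If $\ell$ is a prime number and $v\nmid\ell$, then
\begin{equation}\label{eq:frob}
n_v\equiv\det\bigl(I-\mathrm{Frob}_v\mid E[\ell]\bigr)\pmod{\ell}.
\end{equation}
Thus $\ell$ divides $n_v$ exactly when Frobenius has the eigenvalue $1$ on $E[\ell]$. This holds for all but finitely many $v$ if and only if $E$ is $K$-isogenous to a curve with a $K$-rational point of order $\ell$ (see \cite[p.~I-2]{serrebook} and \cite{katz}).

Koblitz \cite{koblitz} conjectured, for $K=\Q$, that in the absence of such torsion points $n_v$ is prime infinitely often. Jones found that this fails for $y^2=x^3+9x+18$, for which almost every $n_v$ is divisible by $2$ or by $3$. This led Zywina \cite{zywina} to a corrected conjecture over all number fields. The cause of the failure is an \emph{entanglement}, that is, a non-trivial intersection of two division fields. Congruence obstructions of this kind have recently been studied by Lee, Mayle and Rakvi \cite{lmr} and by Campagna, Jones, Pappalardi and Stevenhagen \cite{cjps}, whose terminology we use.

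For a representation $\rho:G\to\GL_2(\F_\ell)$ of a finite group, put
\[
Z(\rho):=\{g\in G:\det(I-\rho(g))=0\}.
\]

\begin{definition}[\cite{cjps}]
Let $p$ and $q$ be distinct primes, let $G\subseteq\GL_2(\F_p)\times\GL_2(\F_q)$ be a subgroup, and let $\rho_p$ and $\rho_q$ be its two projections. We call $G$ \textbf{special of level $pq$} if
\[
Z(\rho_p)\cup Z(\rho_q)=G,\qquad Z(\rho_p)\ne G,\qquad Z(\rho_q)\neq G.
\]
\end{definition}

By \eqref{eq:frob} and the Chebotarev density theorem, $\Gal(K(E[pq])/K)$ is special if and only if infinitely many $n_v$ are prime to $p$, infinitely many are prime to $q$, and only finitely many are prime to $pq$. Every special group arises in this way for some $E$ and $K$, as one sees by extending the base field of a curve with surjective representation modulo $pq$.

\begin{problem}\label{prob}
Classify the special groups of level $pq$.
\end{problem}

The main theorem of \cite{cjps} solves Problem \ref{prob} for $p=2$. In that case $\rho_2$ is onto $\GL_2(\F_2)\simeq S_3$, the image of $\rho_q$ is triangular, and the two are glued along the sign character, which must be a diagonal character of $\rho_q$. The proof runs through the subgroups and quotients of $S_3$, and so is tied to the prime $2$. In this paper we solve the problem in the remaining case, where both primes are odd.

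To state the result we need some vocabulary. We write $\rho^{\sss}$ for the semisimplification of $\rho$ over $\overline{\F}_\ell$. If $\rho^{\sss}$ is a sum of two characters, we call them the \textbf{constituents} of $\rho$. Otherwise $\rho$ has no constituents. By the Brauer--Nesbitt theorem,
\begin{equation}\label{eq:trivial}
Z(\rho)=G\quad\Longleftrightarrow\quad\rho^{\sss}\simeq1\oplus\det\rho\quad\Longleftrightarrow\quad\rho\text{ has a trivial constituent}.
\end{equation}
A \textbf{quadratic character} is a surjective homomorphism $G\to\{\pm1\}$, which we may view in any field of odd characteristic. Finally, the \textbf{common quotient} of a subgroup $G\subseteq\GL_2(\F_p)\times\GL_2(\F_q)$ is
\[
\Gamma:=G/(\ker\rho_p\cdot\ker\rho_q).
\]
By Goursat's lemma, $G$ is the fibered product of $\rho_p(G)$ and $\rho_q(G)$ over $\Gamma$. When $G=\Gal(K(E[pq])/K)$, the group $\Gamma$ is the Galois group of $K(E[p])\cap K(E[q])$ over $K$.

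\begin{theorem}\label{thm:main}
Let $p$ and $q$ be distinct odd primes. A subgroup $G\subseteq\GL_2(\F_p)\times\GL_2(\F_q)$ is special if and only if neither $\rho_p$ nor $\rho_q$ has a trivial constituent and, after interchanging $p$ and $q$ if necessary, one of the following holds.
\begin{enumerate}
\item[(I)] The character $\varepsilon:=\det\rho_p$ is quadratic, $\tr\rho_p$ vanishes outside $\ker\varepsilon$, and $\varepsilon$ is a constituent of $\rho_q$.
\item[(II)] The character $\varepsilon:=\det\rho_p$ is quadratic, $\tr\rho_p$ vanishes outside $\ker\kappa$ for a quadratic character $\kappa\ne\varepsilon$, and the constituents of $\rho_q$ are $\varepsilon$ and $\kappa$.
\item[(III)] There is a surjection $G\to\Z/3\Z\times\Z/3\Z$ such that $\rho_p$ has constituents whose kernels are the preimages of $\langle(0,1)\rangle$ and $\langle(1,0)\rangle$, and $\rho_q$ has constituents whose kernels are the preimages of $\langle(1,1)\rangle$ and $\langle(1,2)\rangle$.
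\item[(IV)] The statement in \textup{(III)} holds with $\Z/2\Z\times\Z/4\Z$ in place of $\Z/3\Z\times\Z/3\Z$.
\end{enumerate}
The common quotient of a special group is always abelian. It is given in Table \ref{tab:types}, together with the levels at which each type occurs.
\end{theorem}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c||c|c|}\hline
\text{Type}&\Gamma&\text{Occurs at level $pq$}\\ \hline\hline
\text{I}&\Z/2\Z\ \text{ or }\ (\Z/2\Z)^2&\text{always}\\ \hline
\text{II}&(\Z/2\Z)^2&\text{always}\\ \hline
\text{III}&(\Z/3\Z)^2&\text{if and only if } p\equiv q\equiv1\bmod3\\ \hline
\text{IV}&\Z/2\Z\times\Z/4\Z&\text{if and only if } p\equiv q\equiv1\bmod4\\ \hline
\end{array}
\]
\caption{Special groups of odd level}\label{tab:types}
\end{table}

Over a fixed number field the classification has the following consequence. Let $\mathcal{J}(K)$ be the set of $j$-invariants of those elliptic curves $E/K$ for which $\Gal(K(E[pq])/K)$ is special for at least one pair of distinct odd primes $p,q$.

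\begin{theorem}\label{thm:curves}
Let $K$ be a number field.
\begin{enumerate}
\item All but finitely many elements of $\mathcal{J}(K)$ lie in the image of $X_0(15)(K)$ on the $j$-line.
\item If $[K(\sqrt{-3},\sqrt5):K]=4$, then $\mathcal{J}(K)$ is infinite if and only if the elliptic curve $X_0(15)$ has positive rank over $K$.
\end{enumerate}
\end{theorem}

\begin{remark}
Type I is the analogue of the family found in \cite{cjps}, with $S_3$ regarded as a dihedral group. The other three types have no counterpart at even level. A group may be of both types I and II, but at every odd level there are groups of type II that are not of type I (see Section \ref{sec:existence}).
\end{remark}

\begin{remark}
Theorem \ref{thm:curves} is unconditional and concerns all pairs $(p,q)$ at once. In view of \cite{lmr}, we claim no novelty for statements about $K=\Q$.
\end{remark}

The proof of Theorem \ref{thm:main} has two steps. Since $Z(\rho_p)$ and $Z(\rho_q)$ cover a special group and both contain the identity, one of them contains more than half of the group. The first step, carried out in Section \ref{sec:reduction}, determines when this can happen.

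\begin{proposition}\label{prop:half}
Let $\ell$ be an odd prime and let $\rho:G\to\GL_2(\F_\ell)$ be a representation of a finite group with $|G|/2<|Z(\rho)|<|G|$. Then one of the following holds.
\begin{enumerate}
\item[(a)] The character $\varepsilon:=\det\rho$ is quadratic, $\tr\rho$ vanishes outside $\ker\varepsilon$, and $\rho(\ker\varepsilon)$ is cyclic, of order at least $3$ and prime to $\ell$.
\item[(b)] The representation $\rho$ has two constituents of order $3$, with distinct kernels.
\item[(c)] The representation $\rho$ has constituents $\chi$ and $\psi$, of orders $2$ and $b\ge2$ respectively, and the image of $(\chi,\psi)$ has order $2b$.
\end{enumerate}
\end{proposition}

In each case the complement of $Z(\rho)$ is an explicit union of cosets of a normal subgroup, and the other representation must have the eigenvalue $1$ on all of these cosets. The second step, in Section \ref{sec:explicit}, recovers the other representation from this condition. We begin in Section \ref{sec:application} by deducing Theorem \ref{thm:curves} from Theorem \ref{thm:main}. We do not classify obstructions that involve three or more primes, but we show in Section \ref{sec:family} that abelian entanglements no longer account for all of them.

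\section{An application to elliptic curves over a fixed number field}\label{sec:application}

In this section we assume Theorem \ref{thm:main} and prove Theorem \ref{thm:curves}. For a group of type I we put $\kappa:=\varepsilon$, so that types I and II can be treated together. The first two lemmas do not depend on Theorem \ref{thm:main} and will be used again in Section \ref{sec:explicit}.

\begin{lemma}\label{lem:shape}
Let $\ell$ be odd and let $\rho:G\to\GL_2(\F_\ell)$ be a representation whose trace vanishes outside the kernel of a quadratic character $\kappa$. Then one of the following holds.
\begin{enumerate}
\item In a suitable basis $\rho$ is upper triangular, and its diagonal characters $a,d$ satisfy $a/d=\kappa$.
\item The image of $\rho$ normalizes a Cartan subgroup $C$, and $\rho^{-1}(C)=\ker\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\rho$ is reducible over $\F_\ell$, then $a/d=-1$ outside $\ker\kappa$, which forces $a/d=\kappa$. Otherwise $\rho$ and $\rho\otimes\kappa$ are irreducible over $\F_\ell$ and have the same characteristic polynomials. Hence there is $J\in\GL_2(\F_\ell)$ with $\rho(g)J\rho(g)^{-1}=\kappa(g)J$ for all $g$. Being conjugate to $-J$, the matrix $J$ has trace zero, and therefore distinct eigenvalues. The Cartan subgroup $C=\F_\ell[J]^\times$ satisfies (2).
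\end{proof}

\begin{lemma}\label{lem:triangular}
If $G$ satisfies one of \textup{(I)--(IV)}, then $\rho_q$ is reducible over $\F_q$. In cases \textup{(III)} and \textup{(IV)}, $\rho_p$ is also reducible over $\F_p$.
\end{lemma}

\begin{proof}
Suppose that a representation is irreducible over $\F_\ell$ and has constituents. These are then distinct and conjugate over $\F_\ell$. In particular they have the same kernel, and neither is quadratic. The lemma follows.
\end{proof}

Let $U(\ell)\subseteq\SL_2(\F_\ell)$ be the group of upper triangular unipotent matrices. The genus of the modular curve $X_G$ attached to $G$ depends only on the subgroup
\[
S:=G\cap\bigl(\SL_2(\F_p)\times\SL_2(\F_q)\bigr).
\]

\begin{proposition}\label{prop:genus}
Let $G$ be special of odd level $pq$. If $X_G$ has genus at most one, then $pq=15$, and both projections of $G$ are reducible over their prime fields.
\end{proposition}

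\begin{proof}
Order $p$ and $q$ as in Theorem \ref{thm:main}. We claim that, up to conjugation,
\begin{equation}\label{eq:S}
S\subseteq H\times\pm U(q),
\end{equation}
where either $\rho_p$ is reducible over $\F_p$ and $H=\pm U(p)$, or $H$ is the intersection of $\SL_2(\F_p)$ with a Cartan subgroup.

In types I and II both $\varepsilon$ and $\kappa$ are trivial on $S$, because $\varepsilon=\det\rho_p$ and, in type II, $\varepsilon\kappa=\det\rho_q$. So $\rho_q(S)$ is unipotent, and Lemma \ref{lem:shape} gives the claim. In types III and IV, the kernel of $\det\rho_p$ is the preimage of $\langle(1,1)\rangle$ or $\langle(1,2)\rangle$, and the kernel of $\det\rho_q$ is the preimage of $\langle(0,1)\rangle$ or $\langle(1,0)\rangle$. In type IV both determinants have order $4$, so the second alternative holds each time. In either type $S$ therefore lies in the kernel of the given surjection. Thus both projections of $S$ are unipotent, and the claim follows from Lemma \ref{lem:triangular}.

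It suffices to bound from below the genus $g$ of the modular curve attached to the right-hand side of \eqref{eq:S}. Write $\mu$ for the index, $c$ for the number of cusps, and $\nu_2,\nu_3$ for the numbers of elliptic points. At an odd prime level $\ell$ we have the following standard values.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c||c|c|c|}\hline
&\pm U(\ell)&\text{split Cartan}&\text{non-split Cartan}\\ \hline\hline
c&\ell-1&\ell+1&\ell-1\\ \hline
\mu/c&(\ell+1)/2&\ell&\ell\\ \hline
\end{array}
\]
The group $\pm U(\ell)$ has $\nu_2=0$. It has $\nu_3=1$ for $\ell=3$ and $\nu_3=0$ otherwise. A Cartan subgroup has $\nu_3\le2$ for $\ell\ge5$.

The coset space of a product is the product of the coset spaces, and the cusp widths at levels $p$ and $q$ are coprime. Hence $\mu$, $c$, $\nu_2$ and $\nu_3$ are all multiplicative. For $H\times\pm U(q)$ we obtain $\nu_2=0$, $\nu_3\le2$ and $c\ge(p-1)(q-1)\ge8$. Moreover $\mu/c\ge8$, unless $pq=15$ and $H=\pm U(p)$. Outside that case,
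\[
g=1+\frac{c}{12}\Bigl(\frac{\mu}{c}-6\Bigr)-\frac{\nu_3}{3}\ \ge\ 1+\frac43-\frac23\ >\ 1.\qedhere
\]
\end{proof}

We write $\omega_\ell$ for the cyclotomic character modulo $\ell$, and $\chi_5:=\omega_5^2$ for the character of $\Q(\sqrt5)$.

\begin{example}\label{ex:15}
Consider the curve
\[
E_0:\ y^2+xy+y=x^3+x^2-3x+1.
\]
The substitution $x=X+1$, $y=Y+X$ gives $Y^2+3XY+2Y=X^3+2X^2$, a Tate normal form on which $(0,0)$ has order $5$. The $3$-division polynomial of $E_0$ is $x(3x^3+5x^2-15x+15)$, and $x=0$ gives $y^2+y-1=0$. So $E_0$ has a rational subgroup of order $3$, on which Galois acts through $\chi_5$.

Let $E$ be the quadratic twist of $E_0$ by $-3$. By the Weil pairing,
\begin{equation}\label{eq:15}
E[3]^{\sss}\simeq\chi_5\omega_3\oplus\chi_5,\qquad E[5]^{\sss}\simeq\omega_3\oplus\omega_3\omega_5.
\end{equation}
The image modulo $15$ is thus special of type I, with $p=3$ and $\varepsilon=\omega_3$. Concretely, for primes $v>5$ the number $n_v$ is divisible by $5$ when $v\equiv1\bmod3$, and by $3$ when $v\equiv2\bmod3$.
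\end{example}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
(1) Suppose that $G=\Gal(K(E[pq])/K)$ is special, with $p$ and $q$ ordered as in Theorem \ref{thm:main}. The character $\det\rho_p=\omega_p$ has order at most $4$, so $p\le4[K:\Q]+1$. The same bound holds for $q$ in types II, III and IV. In type I, the twist of $E$ by $\varepsilon$ has a trivial constituent modulo $q$, so it is $K$-isogenous to a curve with a $K$-rational point of order $q$. Merel's theorem \cite{merel} then bounds $q$ in terms of $[K:\Q]$.

Hence only finitely many groups $G$ occur over $K$. The curve $E$ gives a $K$-rational point of $X_G$ above $j(E)$. By Faltings' theorem \cite{faltings}, the curves $X_G$ of genus at least two contribute finitely many $j$-invariants. For the remaining groups, Proposition \ref{prop:genus} shows that $E$ has a $K$-rational cyclic subgroup of order $15$.

(2) One implication follows from (1). For the other, let $X$ be the modular curve of triples $(E',P,C)$, where $P$ is a point of order $5$ on $E'$ and $C$ is a subgroup of order $3$. Away from the cusps it is a fine moduli space. There are maps of degree two
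\[
X_1(15)\xrightarrow{\ \varphi\ }X\longrightarrow X_0(15).
\]
The outer curves have genus one, and hence so does $X$. Taking a rational cusp of $X_1(15)$ and its images as origins, we may regard both maps as isogenies over $\Q$. The fiber of $\varphi$ over $(E',P,C)$ is the Galois set of generators of $C$.

Let $x_0\in X(\Q)$ be the point given by $E_0$. If $X_0(15)(K)$ is infinite, then so is the set $x_0+\varphi(X_1(15)(K))$. The fibers of $\varphi$ over the points of this set are translates of one another by $K$-rational points. So at every non-cuspidal point of the set, Galois acts on $C$ through $\chi_5$, and the twist of $E'$ by $-3$ satisfies \eqref{eq:15}. By the hypothesis on $K$, none of the four characters in \eqref{eq:15} becomes trivial over $K$. All these twists therefore have special image of level $15$.
\end{proof}

\section{Reducing to a condition on cosets}\label{sec:reduction}

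In this section we prove Proposition \ref{prop:half} and describe the cosets of normal subgroups that can lie in $Z(\rho)$. Throughout, $\ell$ is an odd prime and $\rho:G\to\GL_2(\F_\ell)$ is a representation of a finite group. We will repeatedly use the identity
\begin{equation}\label{eq:char}
\det(I-\rho(g))=1-\tr\rho(g)+\det\rho(g).
\end{equation}
It shows that an element of trace $0$ lies in $Z(\rho)$ exactly when its determinant is $-1$, and that an element of determinant $-1$ lies in $Z(\rho)$ exactly when its trace is $0$.

\subsection{The proportion of elements with a fixed vector}

\begin{proof}[Proof of Proposition \ref{prop:half}]
Suppose first that $\rho$ has constituents $\chi$ and $\psi$, of orders $a\le b$. We have $a\ge2$ by \eqref{eq:trivial}. If the image of $(\chi,\psi)$ has order $n$, then $n\le ab$ and
\[
\frac12<\frac{|Z(\rho)|}{|G|}=\frac1a+\frac1b-\frac1n\le1-\Bigl(1-\frac1a\Bigr)\Bigl(1-\frac1b\Bigr).
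\]
This is impossible when $a\ge3$ and $b\ge4$. If $a=b=3$, it forces $n=9$, which is (b). If $a=2$, it forces $n>b$, hence $n=2b$, which is (c).

Now let $\rho$ be absolutely irreducible. We replace $G$ by its image and put $Z:=Z(\rho)$ and $N:=G\cap\SL_2(\F_\ell)$. The cosets of $N$ are the fibers of the determinant. There are three cases.

\emph{Case 1: $\ell$ divides $|G|$.} A subgroup of $\GL_2(\F_\ell)$ of order divisible by $\ell$ is reducible or contains $\SL_2(\F_\ell)$ \cite[Proposition 15]{serre}. So $N=\SL_2(\F_\ell)$, which has order $\ell(\ell^2-1)$. The set $Z$ contains $\ell^2$ elements of $N$ and $\ell(\ell+1)$ elements of each other coset. This is at most half of each coset, a contradiction.

\emph{Case 2: $\ell\nmid|G|$ and $N$ is non-abelian.} Then $N$ is absolutely irreducible, so its order is even. The only involution in $\SL_2(\F_\ell)$ is $-I$. Hence $-I\in N$ and $|N|\ge8$. Since $Z\cap N=\{I\}$, the set $Z$ contains at most $1/8$ of $N$.

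If $\det x\ne-1$, then $x$ and $-x$ cannot both lie in $Z$. So $Z$ contains at most half of each coset of determinant other than $-1$. Finally, by Burnside's theorem there are $n_1,\dots,n_4\in N$ that form a basis of the matrix algebra. For every $x\in G$, at least one of the four matrices $xn_i$ then has non-zero trace. Thus $Z$ contains at most $3/4$ of the coset of determinant $-1$, if there is such a coset. As $1/8+3/4<1$, we get $|Z|\le|G|/2$, a contradiction.

\emph{Case 3: $\ell\nmid|G|$ and $N$ is abelian.} Since $G/N$ is cyclic and $G$ is non-abelian, $N$ does not consist of scalars. So $N$ is cyclic of order at least $3$. It has exactly two eigenlines over $\overline{\F}_\ell$ and acts faithfully on each. The group $G$ permutes these lines, and the subgroup $A\supseteq N$ that preserves both has index two. The two diagonal characters of $A$ have order at least $3$, so
\[
|Z\cap A|<\tfrac23|A|=\tfrac13|G|.
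\]
Therefore $|Z\setminus A|>|G|/6$.

Elements outside $A$ have trace zero. Hence $Z\setminus A$ is the coset of $N$ of determinant $-1$, and $[G:N]<6$. Moreover, the element of order two in the cyclic group $G/N$ lies outside the subgroup $A/N$ of index two, so $[G:N]\equiv2\bmod4$. We conclude that $[G:N]=2$ and $A=N$, which is (a).
\end{proof}

\subsection{Lemmas on cosets}

The last assertion of the next lemma also follows from a lemma in \cite[\S2]{cjps}, which says that if $g$, $gx$ and $g^2x$ have the eigenvalue $1$, then so does $x$. We need to know what happens when only one coset is available.

\begin{lemma}\label{lem:coset}
Let $N$ be a normal subgroup of $G$, let $g\in G$, and put $H:=\langle g,N\rangle$. If $gN\subseteq Z(\rho)$, then at least one of the following holds.
\begin{enumerate}
\item The restriction $\rho|_H$ has a trivial constituent.
\item Every element of $\rho(gN)$ has trace $0$ and determinant $-1$. In this case $\det\rho|_H$ is a quadratic character that is trivial on $N$, and $\tr\rho|_H$ vanishes outside its kernel.
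\end{enumerate}
If in addition $g^2N\subseteq Z(\rho)$, then \textup{(1)} holds.
\end{lemma}

\begin{proof}
All the assertions depend only on characteristic polynomials, so we may replace $\rho$ by $(\rho|_H)^{\sss}$. By Clifford's theorem, $\rho|_N$ is then semisimple. Put $\delta:=\det\rho(g)$. By \eqref{eq:char},
\begin{equation}\label{eq:coset}
1+\delta\det\rho(n)=\tr\bigl(\rho(g)\rho(n)\bigr)\qquad(n\in N).
\end{equation}
The matrix entries of pairwise non-isomorphic irreducible representations over an algebraically closed field are linearly independent. So \eqref{eq:coset} shows that $\rho|_N$ is reducible.

Choose a basis in which $\rho|_N$ is diagonal, with characters $\xi$ and $\xi'$, and let $\alpha$ and $\alpha'$ be the diagonal entries of $\rho(g)$. Then \eqref{eq:coset} reads
\[
1+\delta\,\xi\xi'=\alpha\,\xi+\alpha'\xi'.
\]
If $\xi\xi'=1$ and $\delta=-1$, then every element of $\rho(gN)$ has trace $0$ and determinant $-1$. In particular $\rho(g)^2=I$, so that $\rho(H)=\rho(N)\cup\rho(gN)$. This gives (2).

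Otherwise the trivial character has a non-zero coefficient on the left, and we may assume that $\xi=1$. If $\xi'=1$ as well, any vector fixed by $\rho(g)$ is fixed by $H$. If $\xi'\ne1$, comparing coefficients gives $\alpha=1$. The line fixed by $N$ is stable under $g$, which acts on it by $\alpha$. Either way (1) holds.

Suppose finally that (2) holds and that $g^2N\subseteq Z(\rho)$. Since $\rho(g^2N)=\rho(N)$, all of $H$ lies in $Z(\rho)$, and (1) follows from \eqref{eq:trivial}.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $H$ be a normal subgroup of $G$ with $G/H$ abelian. If $\rho|_H$ has a trivial constituent, then $\rho$ has a constituent that is trivial on $H$.
\end{lemma}

\begin{proof}
The restriction of $\rho^{\sss}$ to $H$ is semisimple, so its space of $H$-invariants is non-zero. The abelian group $G/H$ acts on this space and has an eigenvector in it.
\end{proof}

\section{Explicit determination of the special groups}\label{sec:explicit}

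We now prove Theorem \ref{thm:main}. We first check that each of (I)--(IV) implies $Z(\rho_p)\cup Z(\rho_q)=G$. In cases (I) and (II), an element $g\notin Z(\rho_q)$ has $\varepsilon(g)=\kappa(g)=-1$. So $\rho_p(g)$ has determinant $-1$ and trace $0$, and $g\in Z(\rho_p)$. In cases (III) and (IV), the four listed cyclic subgroups cover the abelian group in question. Together with \eqref{eq:trivial}, this shows that the conditions of the theorem are sufficient.

Conversely, let $G$ be special. By \eqref{eq:trivial}, neither projection has a trivial constituent. Denote the two projections by $\rho$ and $\sigma$, in such a way that $|Z(\rho)|>|G|/2$, and put $N:=\ker\rho^{\sss}$. Then $G\setminus Z(\rho)$ is a union of cosets of $N$, all of which lie in $Z(\sigma)$. We go through the cases of Proposition \ref{prop:half}.

\subsection{Dihedral image}

In case (a), the group $\ker\varepsilon/N$ is cyclic of order at least $3$. Its non-trivial elements act as non-trivial semisimple matrices of determinant $1$, so they do not have the eigenvalue $1$. If $gN$ is a generator, then both $gN$ and $g^2N$ therefore lie in $Z(\sigma)$. By Lemmas \ref{lem:coset} and \ref{lem:descent}, $\sigma$ has a constituent that is trivial on $\ker\varepsilon$. This constituent is non-trivial, so it equals $\varepsilon$, and $G$ is of type I.

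\subsection{Two cubic constituents}

In case (b), the constituents of $\rho$ identify $G/N$ with $\Z/3\Z\times\Z/3\Z$. The cosets outside $Z(\rho)$ are those with both coordinates non-zero. These are the non-zero elements of $\langle(1,1)\rangle$ and $\langle(1,2)\rangle$. By Lemmas \ref{lem:coset} and \ref{lem:descent}, the preimage of each of these subgroups is killed by a constituent of $\sigma$. The constituents are non-trivial and the preimages have prime index, so the preimages are the kernels of the two constituents. Thus $G$ is of type III.

\subsection{Two quadratic constituents}

Suppose that we are in case (c) with $b=2$. There is a single coset $gN$ outside $Z(\rho)$, on which $\chi=\psi=-1$. We apply Lemma \ref{lem:coset} to $\sigma$ and $H=\langle g,N\rangle=\ker\chi\psi$.

If alternative (1) holds, then $\chi\psi$ is a constituent of $\sigma$ by Lemma \ref{lem:descent}. Since $\det\rho=\chi\psi$, and $\tr\rho=\chi+\psi$ vanishes outside $H$, the group $G$ is of type I.

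Suppose that alternative (2) holds. The only characters of $G/N$ taking the value $-1$ at $g$ are $\chi$ and $\psi$, so $\det\sigma\in\{\chi,\psi\}$. We claim that $\tr\sigma$ vanishes outside $\ker\kappa$ for some $\kappa\in\{\chi,\psi\}$. Granting this, $G$ is of type I if $\kappa=\det\sigma$ and of type II otherwise, with $\sigma$ in the role of $\rho_p$.

To prove the claim, replace $\sigma$ by $\sigma^{\sss}$. Every element of $\sigma(gN)$ is an involution, so conjugation by $\sigma(g)$ inverts every element of $\sigma(N)$. Hence $\sigma(N)$ is an abelian group of matrices of determinant $1$. It is diagonalizable by Clifford's theorem.

If $\sigma(N)$ does not consist of scalars, then $G$ permutes its two eigenlines through a character $\kappa:G/N\to\{\pm1\}$. We have $\kappa(g)=-1$, because $\sigma(g)$ inverts $\sigma(N)$. An element that swaps the two lines has trace zero, as required.

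If $\sigma(N)$ consists of scalars, then $\sigma$ induces a homomorphism from $G/N\simeq(\Z/2\Z)^2$ to $\PGL_2$. The trace vanishes on every coset with non-trivial image, since that image is an involution. The coset $gN$ has non-trivial image, and so does at least one of the other two non-identity cosets. The union of that coset with $gN$ is the complement of $\ker\chi$ or of $\ker\psi$. This proves the claim.

\subsection{Exactly one quadratic constituent}

It remains to treat case (c) with $b\ge3$. We use $(\chi,\psi)$ to identify $G/N$ with $\Z/2\Z\times\Z/b\Z$. The cosets $(1,y)$ with $y\ne0$ lie in $Z(\sigma)$.

Suppose first that the coset $(1,0)$ also lies in $Z(\sigma)$. We may then apply Lemma \ref{lem:coset} to the non-trivial coset of $\ker\chi$. Here $H=G$, so alternative (1) is excluded. Hence $\det\sigma=\chi$, and $\tr\sigma$ vanishes outside $\ker\chi$. Thus $G$ is of type I, with $\sigma$ in the role of $\rho_p$. The same conclusion holds if $b=3$. Indeed, in that case Lemma \ref{lem:coset} applies to the generator $(1,1)$ of $G/N$, and $\chi$ is the only quadratic character of $G/N$.

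We may therefore assume that $b\ge4$ and that the coset $(1,0)$ contains an element $x\notin Z(\sigma)$. Let $h$ be any element of the coset $(0,1)$, and let $\lambda,\lambda'$ be the eigenvalues of $\sigma(h)$. Consider the sequence
\[
s_k:=\det\bigl(I-\sigma(xh^k)\bigr)\qquad(k\in\Z).
\]
We have $s_0\ne0$, and $s_k=0$ whenever $b\nmid k$. By \eqref{eq:char} and the Cayley--Hamilton theorem,
\[
s_{k+4}+c_3s_{k+3}+c_2s_{k+2}+c_1s_{k+1}+c_0s_k=0\qquad(k\in\Z),
\]
where
\[
Q(T):=T^4+c_3T^3+c_2T^2+c_1T+c_0=(T-1)(T-\lambda)(T-\lambda')(T-\lambda\lambda').
\]
Since $c_0s_0\ne0$, the terms $s_1,\dots,s_4$ cannot all vanish, and so $b=4$. Taking $k=-1,-2,-3$ now gives $c_1=c_2=c_3=0$. As $Q(1)=0$, we get $Q(T)=T^4-1$.

Thus $\{\lambda,\lambda',\lambda\lambda'\}=\{-1,i,-i\}$, where $i^2=-1$. Since $i\cdot(-i)\ne-1$, it follows that
\begin{equation}\label{eq:eigen}
\text{for every $h$ in the coset $(0,1)$, the eigenvalues of $\sigma(h)$ are $-1$ and one of $\pm i$.}
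\end{equation}

Let $\eta$ be the quadratic character $\psi^2$. By \eqref{eq:eigen}, the coset $(0,1)$ lies in $Z(\sigma\otimes\eta)$, and the determinant of $\sigma\otimes\eta$ is not $-1$ on it. This coset generates $\ker\chi$. By Lemmas \ref{lem:coset} and \ref{lem:descent}, $\sigma$ has a constituent $\xi\in\{\eta,\chi\eta\}$. The other constituent $\xi'$ satisfies $\xi'(h)=\pm i$.

If $\xi=\eta$, then $\xi=-1$ on the coset $(1,1)$, so $\xi'=1$ on that coset. Then $\xi'$ is trivial on the subgroup which the coset generates. This subgroup contains $h^2$, whereas $\xi'(h^2)=-1$, a contradiction.

Hence $\xi=\chi\eta$, whose kernel is the preimage of $\langle(1,1)\rangle$. Now $\xi=-1$ on the coset $(1,2)$, so $\xi'$ is trivial on the preimage of $\langle(1,2)\rangle$. This preimage has index $4$ and $\xi'(h)$ has order $4$, so it is the kernel of $\xi'$. Thus $G$ is of type IV.

\subsection{The common quotient}

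Let $G$ be special, with $p$ and $q$ ordered so that one of (I)--(IV) holds. By Lemma \ref{lem:triangular} we may take $\rho_q$ to be upper triangular, with diagonal characters $a$ and $d$. The same lemma shows that $p\equiv q\equiv1\bmod3$ in type III, and that $p\equiv q\equiv1\bmod4$ in type IV. Put $V:=\rho_q(G)\cap U(q)$. We first show that $V$ has trivial image in $\Gamma$.

In types III and IV, the order of $\rho_p(G)$ divides $9p$ or $8p$, while $q\ge5$. So $q\nmid|\Gamma|$, and the assertion follows.

In types I and II we have $a/d\ne\kappa$. Indeed, $\kappa$ is one of $a$ and $d$, so equality would make the other constituent trivial. Hence there is $g\in G$ with $\kappa(g)=-1$ and $a(g)/d(g)\ne-1$. We claim that conjugation by $\rho_p(g)$ inverts every element of $\rho_p(G)$ of $q$-power order. In case (1) of Lemma \ref{lem:shape}, the diagonal characters of $\rho_p$ have order dividing $4$, so the identity is the only such element. In case (2), such an element $u$ lies in $C$ and has determinant $1$, and $\rho_p(g)$ acts on $C$ by $u\mapsto(\det u)u^{-1}$. This proves the claim.

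It follows that $g$ inverts every element of $\Gamma$ of $q$-power order. On the other hand, $g$ acts on $V$ as multiplication by $a(g)/d(g)\ne-1$. So $V$ has trivial image in $\Gamma$ in these types too.

Therefore $\Gamma$ is a quotient of the abelian group $(a,d)(G)\subseteq\F_q^\times\times\F_q^\times$. In types II, III and IV, both $a$ and $d$ factor through $\rho_p(G)$; for type II this follows from Lemma \ref{lem:shape}. In these types $\Gamma\simeq(a,d)(G)$, which is the group in Table \ref{tab:types}.

In type I, the group $\rho_p(G)$ is generated by its elements of determinant $-1$, and these are involutions. So $\Gamma$ is an elementary abelian $2$-group of rank at most two. It is non-trivial, because $\varepsilon$ factors through it.

\subsection{Existence}\label{sec:existence}

For type I, let $\chi$ and $\varepsilon$ be distinct quadratic characters of $G=(\Z/2\Z)^2$, and take $\rho_p=\chi\oplus\chi\varepsilon$. The choices $\rho_q=\varepsilon\oplus\varepsilon$ and $\rho_q=\varepsilon\oplus\chi$ give $\Gamma\simeq\Z/2\Z$ and $\Gamma\simeq(\Z/2\Z)^2$, respectively.

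For type II, let $C\subseteq\GL_2(\F_p)$ be a non-split Cartan subgroup, and let $G$ consist of the elements of determinant $\pm1$ in its normalizer. Let $\rho_p$ be the inclusion, let $\kappa$ be the quadratic character with kernel $G\cap C$, and put $\rho_q=\varepsilon\oplus\kappa$, where $\varepsilon=\det\rho_p$. The group $C$ has $p+1$ elements of determinant $-1$, and at most two of them have trace zero. In particular $\kappa\ne\varepsilon$, and (I) fails for this ordering of the primes. It also fails for the other ordering, because $\rho_p$ is absolutely irreducible. So $G$ is special of type II and not of type I.

For types III and IV, the congruences in Table \ref{tab:types} were shown above to be necessary. When they hold, we take $G$ to be the abelian group in question and choose characters with the prescribed kernels. This completes the proof of Theorem \ref{thm:main}.\qed

\section{An infinite family of $\SL_2(\F_3)$-entanglements}\label{sec:family}

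Let $G\subseteq\prod_{\ell}\GL_2(\F_\ell)$ be a subgroup, where $\ell$ runs over a finite set of primes, and let $G_\ell$ be its projections. Call $G$ \textbf{obstructed} if each of its elements has the eigenvalue $1$ in at least one factor. The group
\[
G^{+}:=G\cdot\prod_\ell[G_\ell,G_\ell]
\]
has the same projections as $G$, but retains only the abelian entanglements between them. For a special group the common quotient is abelian, by Theorem \ref{thm:main} at odd level and by \cite{cjps} at even level. So every special group satisfies $G^+=G$. With three primes, passing to $G^+$ can remove the obstruction altogether.

\begin{proposition}
Let $p$, $q$ and $r$ be distinct primes congruent to $1$ modulo $3$. There is an obstructed subgroup $G\subseteq\GL_2(\F_p)\times\GL_2(\F_q)\times\GL_2(\F_r)$ such that neither $G^+$ nor the projection of $G$ to any two of the factors is obstructed.
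\end{proposition}

\begin{proof}
Let $\mathcal{T}:=\SL_2(\F_3)$, and let $\mathcal{Q}$ be its normal quaternion subgroup of index $3$. If $x\in\mathcal{T}\setminus\mathcal{Q}$, then exactly one of $x$ and $-x$ has order $3$.

For a prime $\ell\equiv1\bmod3$, choose an embedding $\iota_\ell:\mathcal{T}\to\SL_2(\F_\ell)$ and a character $\theta_\ell:\mathcal{T}\to\F_\ell^\times$ with kernel $\mathcal{Q}$. Put $\tau_\ell:=\iota_\ell\otimes\theta_\ell$. This representation is faithful and satisfies $\tau_\ell(-x)=-\tau_\ell(x)$. If $x$ has order $3$, then the eigenvalues of $\tau_\ell(x)$ are $1$ and a primitive cube root of unity. Define
\[
G:=\left\{g(x,e):=\left(\tau_p(x),\ e\,\tau_q(x),\ \begin{pmatrix}\theta_r(x)&0\\0&e\end{pmatrix}\right):\ x\in\mathcal{T},\ e\in\{\pm1\}\right\}.
\]
The third component has the eigenvalue $1$ unless $x\notin\mathcal{Q}$ and $e=-1$. In that case the first component has the eigenvalue $1$ if $x$ has order $3$, and the second does if $-x$ has order $3$. So $G$ is obstructed.

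Now fix $x$ of order $3$ and $z$ of order $4$. The elements $g(x,-1)$, $g(-x,-1)$ and $g(z,1)$ have the eigenvalue $1$ only in the first, second and third factor, respectively. So no projection to two factors is obstructed. Finally $-I\in[G_p,G_p]$, so $G^+$ contains $(-I,I,I)\cdot g(x,-1)$. This element has the eigenvalue $1$ in none of the three factors.
\end{proof}

Each of these groups is the image modulo $pqr$ of an elliptic curve $E$ over some number field $K$. For such a curve almost every $n_v$ has a factor in common with $pqr$, and
\[
\Gal\bigl(K(E[p])\cap K(E[q])/K\bigr)\simeq\SL_2(\F_3).
\]

\end{document}
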